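\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Ds}{\mathscr{D}^s_\mu}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Fredholm property of the $L^2$ exponential map\\ on a surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benn, Misio{\l}ek and Preston that the $L^2$ exponential map on the area-preserving $H^s$ diffeomorphisms of a surface with boundary is Fredholm of index zero. The proof rests on a pointwise identity for the gradient of a Jacobi field, and applies directly to every real $s>2$ and every $H^s$ initial velocity.
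\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian surface with smooth boundary and area form $\mu$, and fix a real number $s>2$. The diffeomorphisms of $M$ of Sobolev class $H^s$ that preserve $\mu$ form a Hilbert manifold $\Ds$. A tangent vector at the identity $e$ is a divergence-free $H^s$ vector field tangent to $\partial M$, and the $L^2$ inner product of such fields extends to a right-invariant metric. Arnold \cite{Arnold} discovered that its geodesics $\eta(t)$ are the motions of an ideal fluid: the velocity $v=\dot\eta\circ\eta^{-1}$ obeys the Euler equations
\begin{equation}\label{euler}
\partial_t v+\nabla_v v=-\nabla p,\qquad \diver v=0,\qquad v\ \text{tangent to}\ \partial M.
\end{equation}
Geodesics depend smoothly on their initial velocity $v_0$ by the work of Ebin and Marsden \cite{EM}, and in two dimensions they exist for all time \cite{Wolibner,Shkoller}. Thus $\exp_e tv_0=\eta(t)$ defines a smooth map $\exp_e\colon T_e\Ds\to\Ds$.

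This map can have singularities, that is, conjugate points, as Misio{\l}ek first showed \cite{M93,M96}. Ebin, Misio{\l}ek and Preston \cite{EMP} proved that on a closed surface it is nevertheless Fredholm of index zero; see \cite{MP,LMP} for other metrics and groups. Paradifferential proofs, which give further information, are due to Shnirelman \cite{Shnirelman} for the torus and to Li \cite{Li} for closed orientable surfaces.

When there is a boundary, \cite{EMP} gives the Fredholm property only on the $L^2$ completions of the tangent spaces. The $H^s$ statement is due to Benn, Misio{\l}ek and Preston \cite{BMP}. Following \cite{EMP}, they write the left translate of $d\exp_e$ as a nonlocal operator plus a compact one. To invert the first, they estimate the boundary integrals produced by each mixed derivative of top order and absorb them in a norm with recursively chosen weights. Since left translation loses a derivative, this is done along smooth geodesics, and $H^s$ data require a further perturbation argument. Our purpose is to give a simpler proof of their theorem.

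\begin{theorem}[\cite{BMP}]\label{main}
Let $M=S^1\times[0,\infty)$ with the flat metric and let $s>2$. For every $v_0\in T_e\Ds$ the operator $d\exp_e(v_0)$ is Fredholm of index zero. In other words, $\exp_e$ is a nonlinear Fredholm map of index zero.
\end{theorem}

The argument is unaffected by cutoffs, so it also yields the compact case.

\begin{theorem}\label{compact}
The same holds for every compact oriented Riemannian surface with smooth, possibly empty, boundary.
\end{theorem}

The idea is to describe a Jacobi field $J$ by the matrix $B=(D\eta)^{-1}DJ$, which lies in $H^{s-1}$ and so costs no extra derivative of $\eta$. In Section \ref{setup} we show that conservation of area and of vorticity give two linear \emph{algebraic} equations for $\dot B$. Section \ref{prelim} contains two elementary lemmas on Sobolev spaces, and Section \ref{boundary} proves Theorem \ref{main}. One integration by parts, with no boundary term, controls the first column of $\dot B$, and the algebraic equations then give the second. Theorem \ref{compact} is deduced in Section \ref{surfaces}.

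Several ingredients are borrowed. Pulling $J$ back by $D\eta$, using positivity after integration in time, and finding the index by continuity all come from \cite{EMP,BMP}, and $B$ is a relative of the paraproduct unknown of \cite{Shnirelman}. Estimating tangential derivatives first is the classical approach to boundary regularity \cite{Nirenberg}, and it also underlies the weights in \cite{BMP}. The integration by parts is Bernstein's device for elliptic equations in the plane \cite{Bernstein}. Cauchy's form of the vorticity law is a familiar way to avoid losing derivatives in free boundary problems; see for instance \cite{KTV}.

\section{The setup: Jacobi fields and the conservation laws}\label{setup}

We use two facts about a bounded operator $L$ between Hilbert spaces. First, $L$ has finite-dimensional kernel and closed range if
\begin{equation}\label{criterion}
w_n\rightharpoonup0\ \text{ and }\ Lw_n\to0\qquad\text{imply}\qquad w_n\to0.
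\end{equation}
Indeed, \eqref{criterion} excludes an orthonormal sequence in $\ker L$. It also excludes unit vectors $w_n\perp\ker L$ with $Lw_n\to0$, since zero is their only possible weak limit point. Second, on the set of such operators the index, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant in the norm topology \cite[Theorem IV.5.17]{Kato}. Now $d\exp_e(v_0)$, read in charts, is norm continuous in $v_0$, and it is the identity when $v_0=0$. \emph{It therefore suffices to verify \eqref{criterion} for $L=d\exp_e(v_0)$ and every $v_0$.}

Until Section \ref{surfaces}, $M=S^1\times[0,\infty)$ with coordinates $(x,y)$. Subscripts $x,y$ denote derivatives, superscripts denote components, and $\curl w=w^2_x-w^1_y$. The condition at infinity is $\eta-e\in H^s(M)$, so $T_e\Ds$ consists of all divergence-free $w\in H^s(M,\mathbb R^2)$ with $w^2=0$ on $\partial M$.\footnote{Fields of bounded support are dense in this space: cut off the stream function and use Hardy's inequality. So it is the $H^s$ completion of the rapidly decaying fields of \cite{BMP}, and it is $L^2$-orthogonal to every square-integrable gradient.} As in \cite{BMP}, we take as given the framework that the statement of Theorem \ref{main} presupposes: $\Ds$ is a submanifold of $e+H^s$, and $\exp_e$ is smooth.

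Fix $v_0\in T_e\Ds$ and let $\eta(t)=\exp_e tv_0$ for $0\le t\le1$. Given $w\in T_e\Ds$, write $\delta$ for $\partial_\varepsilon|_{\varepsilon=0}$ along the geodesics $\exp_e t(v_0+\varepsilon w)$, and let $J=\delta\eta$ be the Jacobi field. By smoothness, $w\mapsto J$ is a bounded linear map into $C^1([0,1],H^s)$, and
\begin{equation}\label{data}
J(0)=0,\qquad J(1)=d\exp_e(v_0)w,\qquad \eta^2_x=J^2=0\ \text{ on }\partial M.
\end{equation}
The last two equalities hold because $\eta^2=0$ on $\partial M$ for every geodesic.

The following piece of matrix algebra is special to two dimensions.

\begin{lemma}\label{algebra}
Let $F(t,\varepsilon)$ be a smooth family of invertible $2\times2$ matrices with columns $F_1,F_2$ and with $\delta\det F=0$. Put $g=F^\top F$ and $B=F^{-1}\delta F$. Then $\tr B=0$ and
\[
\delta\big(\dot F_1\cdot F_2-\dot F_2\cdot F_1\big)=2g_{12}\dot B_{11}+g_{22}\dot B_{21}-g_{11}\dot B_{12}.
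\]
\end{lemma}

\begin{proof}
We have $\tr B=\delta\det F/\det F=0$. The quantity being varied is the $(2,1)$ entry of $W=F^\top\dot F-\dot F^\top F$, and $\delta F=FB$ gives
\[
\delta W=B^\top W+WB+g\dot B-(g\dot B)^\top.
\]
For a skew-symmetric $2\times2$ matrix $W$ one has $B^\top W+WB=(\tr B)W$, which is zero here. Now take the $(2,1)$ entry and use $\dot B_{22}=-\dot B_{11}$.
\end{proof}

\begin{proposition}\label{identities}
Let $F=D\eta$, $g=F^\top F$ and $B=F^{-1}DJ$. At every time,
\begin{gather}
\tr B=0,\qquad 2g_{12}\dot B_{11}+g_{22}\dot B_{21}-g_{11}\dot B_{12}=\curl w,\label{key}\\
\|w\|_{L^2}^2=\langle\dot J,Fw\rangle_{L^2}+\langle\dot\eta,(DJ)w\rangle_{L^2}.\label{low}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{euler}, $\ddot\eta=-(\nabla p)\circ\eta$, so $\partial_t(F^\top\dot\eta)=\nabla(\frac12|\dot\eta|^2-p\circ\eta)$. Taking the curl, or pairing with any $u\in T_e\Ds$, we obtain the classical conservation laws
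\[
\dot\eta_x\cdot\eta_y-\dot\eta_y\cdot\eta_x=\curl v_0,\qquad
\langle\dot\eta,Fu\rangle_{L^2}=\langle v_0,u\rangle_{L^2}.
\]
Apply $\delta$ to both. Since $\det F=1$ and $\delta F=DJ$, the first gives \eqref{key} by Lemma \ref{algebra}. The second, with $u=w$, gives \eqref{low}.
\end{proof}

\section{Proof of Theorem 1: Tangential Derivatives}\label{prelim}

Put $r=s-1>1$. We need the following standard facts about Sobolev spaces; see \cite[Chapters 4 and 13]{Taylor}. Functions in $H^r$ are bounded and continuous, and
\begin{equation}\label{product}
\|af\|_{H^\sigma}\lesssim\|a\|_{H^r}\|f\|_{H^\sigma}\qquad(0\le\sigma\le r).
\end{equation}
In the Banach algebra $\A=\mathbb R\oplus H^r$, every $a$ with $\inf|a|>0$ is invertible. Higher-order reflection in $y$ gives an extension operator from $M$ to $S^1\times\mathbb R$ that is bounded on $H^\sigma$ for $0\le\sigma\le s$. Finally,
\begin{equation}\label{parts}
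\int_M f_y\,h_x=\int_M f_x\,h_y\qquad\text{if } f,h\in H^1\text{ and }h|_{\partial M}=0,
\end{equation}
as one sees by approximating $h$ by test functions.

Let $T=|\partial_x|^r$ be the operator that multiplies the $k$th Fourier mode in $x$ by $|k|^r$. It is bounded from $H^r$ to $L^2$ and from $H^s$ to $H^1$. It commutes with derivatives, with the extension operator and with restriction to $\partial M$.

\begin{lemma}\label{interpolation}
For $f\in H^s$ we have $\|f_x\|_{H^r}\lesssim\|Tf_x\|_{L^2}^{1/s}\,\|f\|_{H^s}^{r/s}$.
\end{lemma}

\begin{proof}
Extend $f$ to $S^1\times\mathbb R$ and take the Fourier transform, with dual variables $(k,\xi)$. If $\lambda=(1+k^2+\xi^2)^{1/2}$, then $|k|\lambda^r=(|k|^s)^{1/s}(\lambda^s)^{r/s}$. Since $1/s+r/s=1$, H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}\label{commutators}
For $a\in\A$ the commutators $[T,a]\colon H^r\to L^2$ and $[\nabla,a]\colon H^1\to L^2$ are compact, with norms $\lesssim\|a\|_{\A}$.
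\end{lemma}

\begin{proof}
The bounds follow from \eqref{product}, applied to each of the two terms of the commutator. Constants contribute nothing, so by linearity and density we may take $a=e^{i\ell x}\varphi(y)$, where $\varphi$ is smooth with bounded support. Then $[\nabla,a]f=f\nabla a$ is compact by Rellich's theorem. Also $[T,a]f=e^{i\ell x}R(\varphi f)$, where $R$ multiplies the $k$th mode by $|k+\ell|^r-|k|^r=O(1+|k|^{r-1})$. The map $f\mapsto\varphi f$ is compact from $H^r$ to $H^{r-1}$, and $R$ is bounded from $H^{r-1}$ to $L^2$.
\end{proof}

From now on we deal with sequences of functions on $[0,1]\times M$ and omit the index $n$. We write
\[
f\approx h\ \text{ if }\ f-h\to0\text{ in }L^2([0,1],L^2),\qquad
f\approx_r h\ \text{ if }\ f-h\to0\text{ in }L^2([0,1],H^r).
\]
Both relations are preserved by integration from $0$ to $t$, and by multiplication by a fixed $a\in C([0,1],\A)$. Call a sequence $f$ \emph{weakly null in $H^\sigma$} if it is bounded in $C([0,1],H^\sigma)$ and $f(t)\rightharpoonup0$ for each $t$. By Lemma \ref{commutators} and dominated convergence in $t$, every such $a$ satisfies
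\begin{equation}\label{rules}
\begin{aligned}
T(af)&\approx a\,Tf&&\text{if $f$ is weakly null in $H^r$},\\
\nabla(af)&\approx a\,\nabla f&&\text{if $f$ is weakly null in $H^1$}.
\end{aligned}
\end{equation}

\section{Proof of Theorem 1: The Energy Estimate}\label{boundary}

The next proposition is the main step. For Theorem \ref{main} its hypotheses \eqref{hyp} hold with equality; the error terms are allowed for the sake of Theorem \ref{compact}.

\begin{proposition}\label{core}
Fix $F\in C^1([0,1],\A^{2\times2})$ with $\inf|\det F|>0$ and $F_{21}=0$ on $\partial M$, and put $g=F^\top F$. Let $J$ be a sequence of $\mathbb R^2$-valued functions such that $J$ and $\dot J$ are weakly null in $H^s$ and
\[
J(0)=0,\qquad J(1)\to0\ \text{ in }H^s,\qquad J^2=0\ \text{ on }\partial M.
\]
Suppose that $B=F^{-1}DJ$ satisfies
\begin{equation}\label{hyp}
\tr\dot B\approx_r0,\qquad 2g_{12}\dot B_{11}+g_{22}\dot B_{21}-g_{11}\dot B_{12}\approx_r q,
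\end{equation}
where the sequence $q$ is bounded in $H^r$ and independent of $t$. Then $q\to0$ in $H^r$.
\end{proposition}

\begin{proof}
The entries of $F^{-1}$ belong to $C^1([0,1],\A)$. Hence $B$ and $\dot B$ are weakly null in $H^r$, with $B(0)=0$ and $B(1)\to0$ in $H^r$.

\smallskip
\emph{Step 1: the energy identity.} The sequence of vector fields
\[
u=\partial_t\big(F^{-1}TJ\big)
\]
is weakly null in $H^1$. On $\partial M$ the matrix $F^{-1}$ is upper triangular and $TJ^2=0$, so $u^2=0$ there. By \eqref{rules},
\begin{equation}\label{Du}
Du\approx(\partial_tF^{-1})\,TDJ+F^{-1}\,TD\dot J\approx T\dot B.
\end{equation}
Applying $T$ to \eqref{hyp} and using \eqref{rules} again, we find
\begin{equation}\label{system}
u^1_x+u^2_y\approx0,\qquad 2g_{12}u^1_x+g_{22}u^2_x-g_{11}u^1_y\approx Tq.
\end{equation}
Multiply the second relation by $u^2_x$ and integrate over $[0,1]\times M$. For the third term, use \eqref{parts} with $f=u^1$ and $h=g_{11}u^2$. Together with \eqref{rules} and the first relation in \eqref{system}, this gives
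\[
-\iint g_{11}u^1_yu^2_x=-\iint g_{11}u^1_xu^2_y+o(1)=\iint g_{11}(u^1_x)^2+o(1).
\]
The three terms now add up to the integral of $g_{11}(u^1_x)^2+2g_{12}u^1_xu^2_x+g_{22}(u^2_x)^2=|Fu_x|^2$. Since $q$ does not depend on $t$, we obtain from \eqref{Du}
\[
\iint|Fu_x|^2=\iint (Tq)\,T\dot B_{21}+o(1)=\big\langle Tq,\,TB_{21}(1)\big\rangle_{L^2}+o(1)\longrightarrow0.
\]
Thus $u_x\approx0$.

\smallskip
\emph{Step 2: the first column.} Let $b=F^{-1}J_x$ be the first column of $B$. By \eqref{Du} and Step 1 we have $T\dot b\approx0$, and so $Tb\approx0$ by integration in time. Then \eqref{rules} gives
\[
T\dot J_x=T(\dot Fb+F\dot b)\approx0.
\]
Since $\dot J$ is bounded in $C([0,1],H^s)$, Lemma \ref{interpolation} yields $\dot J_x\approx_r0$. Hence $J_x\approx_r0$, and therefore $\dot b=\partial_t(F^{-1}J_x)\approx_r0$.

\smallskip
\emph{Step 3: the remaining entry.} The function $g_{11}$ lies between two positive constants, because $F$ and $F^{-1}$ are bounded. By Step 2 the second relation in \eqref{hyp} reduces to $q/g_{11}\approx_r-\dot B_{12}$. Integrating in time, we get
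\[
q\int_0^1\frac{dt}{g_{11}}+B_{12}(1)\longrightarrow0\quad\text{in }H^r.
\]
The integral is an element of $\A$ with positive infimum, so it is invertible in $\A$. As $B_{12}(1)\to0$ in $H^r$, it follows that $q\to0$ in $H^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify \eqref{criterion}. Let $w\rightharpoonup0$ in $T_e\Ds$, and suppose that the corresponding Jacobi fields satisfy $J(1)\to0$ in $H^s$. Since $w\mapsto J$ is bounded and linear, $J$ and $\dot J$ are weakly null in $H^s$. By \eqref{data} and \eqref{key}, Proposition \ref{core} applies with $F=D\eta$ and shows that $q=\curl w\to0$ in $H^r$.

The field $Tw\in H^1$ is divergence free and tangent to $\partial M$, so \eqref{parts} gives $\|DTw\|_{L^2}=\|Tq\|_{L^2}\to0$. By Lemma \ref{interpolation}, $w_x\to0$ in $H^r$, and then $w_y=(w^2_x-q,\,-w^1_x)\to0$ in $H^r$ as well.

Because $M$ is not compact, we must still check that $w\to0$ in $L^2$. Integrating \eqref{low} in time gives
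\[
\|w\|_{L^2}^2=\langle J(1),w\rangle_{L^2}+\iint\Big(\dot J\cdot(F-I)w+\dot\eta\cdot(DJ)w\Big).
\]
The first term tends to zero. Since $w\rightharpoonup0$ in $H^s$, the sequence $w$ is uniformly bounded and tends to zero pointwise. The fixed function $|F-I|+|\dot\eta|$ is square integrable, so $(|F-I|+|\dot\eta|)\,|w|\approx0$ by dominated convergence. As $\dot J$ and $DJ$ are bounded in $L^2$, the double integral also tends to zero. Hence $w\to0$ in $H^s$.
\end{proof}

\section{Proof of Theorem 2: Localization}\label{surfaces}

Call the compact surface $N$, and keep the letter $M$ for the half-cylinder. Again let $w\rightharpoonup0$ and $J(1)\to0$ in $H^s$. Now $w\to0$ in $L^2$ by Rellich's theorem. Divergence-free fields tangent to $\partial N$ satisfy the Hodge estimate $\|w\|_{H^s}\lesssim\|dw^\flat\|_{H^r}+\|w\|_{L^2}$ \cite[Chapter 5]{Taylor}. So it suffices to show that $dw^\flat\to0$ in $H^r$ near each point $z\in N$.

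Choose coordinates $(x,y)$ that identify a small neighborhood $U$ of $z$ with an open subset of $M$, with $U\cap\partial N$ corresponding to $y=0$. Near the arc $\{(t,\eta(t,z))\}$ in $[0,1]\times N$, choose a smooth time-dependent orthonormal frame $e_1,e_2$ of $TN$, with dual coframe $\theta^1,\theta^2$, as follows. If $z\in\partial N$, take $e_1$ tangent to $\partial N$ at boundary points. Otherwise take $U$ disjoint from $\partial N$ and $e_1$ parallel to $\eta_x(t,z)$ along the arc. After shrinking $U$, define on $[0,1]\times U$
\[
F_{ij}=\theta^i(\partial_j\eta),\qquad J^i=\theta^i(\delta\eta),\qquad q=dw^\flat(\partial_x,\partial_y).
\]
In both cases $F_{21}(t,z)=0$, and $F_{21}=J^2=0$ on $U\cap\partial N$.

Up to sign, $\det F$ is the area density in the coordinates, so $\delta\det F=0$. Conservation of vorticity says that $\langle\nabla_t\eta_x,\eta_y\rangle-\langle\nabla_t\eta_y,\eta_x\rangle$ is constant in time. In the frame this reads
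\[
\dot F_1\cdot F_2-\dot F_2\cdot F_1+2\kappa\det F=dv_0^\flat(\partial_x,\partial_y),
\]
where $\kappa=\langle\nabla_te_1,e_2\rangle$ is a smooth function of $(t,\eta,\dot\eta)$. Moreover,
\[
\delta F_{ij}=\partial_jJ^i+d\theta^i(\delta\eta,\partial_j\eta).
\]
By Lemma \ref{algebra}, the matrix $B=F^{-1}DJ$ therefore satisfies both relations in \eqref{hyp} on $U$, up to errors that are linear combinations of the components of $J$ and $\dot J$ with fixed coefficients in $C([0,1],H^r_{\mathrm{loc}}(U))$. If $\chi$ is a smooth cutoff supported in $U$ and equal to $1$ near $z$, the same is true with $\chi J$ and $\chi q$ in place of $J$ and $q$, and the errors are then supported in $\operatorname{supp}\chi$. Since $J$ and $\dot J$ are locally weakly null in $H^s$, these errors are $\approx_r0$ by Rellich's theorem.

It remains to extend $F$ to $M$. Take a second cutoff $0\le\psi\le1$, supported in $U$ and equal to $1$ on $\operatorname{supp}\chi$, and replace $F$ by $\psi F+(1-\psi)F(t,z)$. This changes nothing on $\operatorname{supp}\chi$. The new matrix belongs to $C^1([0,1],\A^{2\times2})$ and its $(2,1)$ entry vanishes on $\partial M$. If both supports are small enough, it is uniformly close to $F(t,z)$, so its determinant is bounded away from zero. Proposition \ref{core}, applied to $\chi J$, now gives $\chi q\to0$ in $H^r$. \qed

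\begin{thebibliography}{99}

\bibitem{Arnold} V. Arnold, \emph{Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits}, Ann. Inst. Fourier \textbf{16} (1966), 319--361.

\bibitem{BMP} J. Benn, G. Misio{\l}ek and S. C. Preston, \emph{The exponential map of the group of area-preserving diffeomorphisms of a surface with boundary}, Arch. Ration. Mech. Anal. \textbf{229} (2018). We refer to the version arXiv:1611.09993.

\bibitem{Bernstein} S. Bernstein, \emph{Sur la g\'en\'eralisation du probl\`eme de Dirichlet}, Math. Ann. \textbf{62} (1906), 253--271, and \textbf{69} (1910), 82--136.

\bibitem{EM} D. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{EMP} D. Ebin, G. Misio{\l}ek and S. C. Preston, \emph{Singularities of the exponential map on the volume-preserving diffeomorphism group}, Geom. Funct. Anal. \textbf{16} (2006), 850--868.

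\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{KTV} I. Kukavica, A. Tuffaha and V. Vicol, \emph{On the local existence and uniqueness for the 3D Euler equation with a free interface}, Appl. Math. Optim. \textbf{76} (2017), 535--563.

\bibitem{Li} S. Li, \emph{On analysis of the exponential map of volume-preserving diffeomorphism group on closed orientable surfaces through the vorticity}, arXiv:2204.09497.

\bibitem{LMP} L. Lichtenfelz, G. Misio{\l}ek and S. C. Preston, \emph{Axisymmetric diffeomorphisms and ideal fluids on Riemannian 3-manifolds}, arXiv:1911.10302.

\bibitem{M93} G. Misio{\l}ek, \emph{Stability of flows of ideal fluids and the geometry of the group of diffeomorphisms}, Indiana Univ. Math. J. \textbf{42} (1993), 215--235.

\bibitem{M96} G. Misio{\l}ek, \emph{Conjugate points in $\mathscr D_\mu(T^2)$}, Proc. Amer. Math. Soc. \textbf{124} (1996), 977--982.

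\bibitem{MP} G. Misio{\l}ek and S. C. Preston, \emph{Fredholm properties of Riemannian exponential maps on diffeomorphism groups}, Invent. Math. \textbf{179} (2010), 191--227.

\bibitem{Nirenberg} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{Shkoller} S. Shkoller, \emph{Smooth global Lagrangian flow for the 2D Euler and second-grade fluid equations}, arXiv:math/0007027.

\bibitem{Shnirelman} A. Shnirelman, \emph{Microglobal analysis of the Euler equations}, J. Math. Fluid Mech. \textbf{7} (2005), S387--S396.

\bibitem{Taylor} M. Taylor, \emph{Partial Differential Equations}, vols. I and III, 2nd ed., Springer, 2011.

\bibitem{Wolibner} W. Wolibner, \emph{Un th\'eor\`eme sur l'existence du mouvement plan d'un fluide parfait, homog\`ene, incompressible, pendant un temps infiniment long}, Math. Z. \textbf{37} (1933), 698--726.

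\end{thebibliography}
\end{document}
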